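\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{color}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\ssim}{sim}
\DeclareMathOperator{\ddef}{def}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Tab}{\mathcal{T}_\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\makeatletter
\renewcommand\paragraph{\@startsection{paragraph}{4}{\z@}{2ex \@plus.5ex \@minus.2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

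\title[Intervals and tableaux in triangular $2$-partitions]{Tamari intervals and tableaux in triangular $2$-partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le Mogne and Pons proved that the intervals of the $\nu$-Tamari lattice of a triangular $2$-partition are enumerated by a sum of Schur polynomials in $(q,t,1)$. We give a short bijective proof. Once the \emph{distance} and the \emph{sim} are fixed, intervals and semi-standard tableaux are both described by two integers, and two shifts turn one description into the other. The bijection also provides the missing statistic for the third variable $r$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In~\cite{BM}, Bergeron and Mazin call a partition \defn{triangular} when it consists of all the cells under some straight line. Its sub-partitions extend the classical and rational Dyck paths, and their enumeration by \emph{area} and \emph{dinv} is symmetric in $q$ and $t$ by~\cite{BHMPS}. A third variable $r$ comes from the work of Bergeron and Pr\'eville-Ratelle~\cite{BPR} on trivariate diagonal harmonics. There, paths are replaced by Tamari intervals and the area by the length of a longest chain, and the conjectured formula describes the specialization $r=1$.

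Le Mogne and Pons~\cite{LMP23,LMP26} bring these two settings together. For a triangular partition $\lambda=(m,n)$ with two rows, their two main theorems concern the symmetric function
\begin{equation}
\label{eq:A}
A_\lambda := \sum_{0\le d\le \min(n,m-n)} s_{m+n-2d,d}.
\end{equation}
The first says that $A_\lambda(q,t)$ enumerates the sub-partitions of $\lambda$, for each of a family of dinv-like statistics called \emph{sim}. It extends a formula found in~\cite{GHSR} and, for rational paths, in~\cite{KL}. The second and harder theorem says that $A_\lambda(q,t,1)$ enumerates the intervals of the $\nu$-Tamari lattice~\cite{PRV} of $\lambda$. Its proof in~\cite[Section~5.4]{LMP26}, the only one we know of, is an induction from $(m-1,n-1)$ to $(m,n)$. It isolates the new intervals and the new tableaux, splits the latter into orbits of an auxiliary operator, and compares three families of multiple sums. The authors point out that it gives neither a bijection nor a meaning for $r$.

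We reprove both results in full, as Theorems~\ref{thm:qt} and~\ref{thm:qtr}. For the second, we write down the inequalities that describe an interval and those that describe a tableau, and we pass from one system to the other by shifting two coordinates in turn. There is no induction and no sum to evaluate. Since the proof is a bijection, it also gives a statistic for $r$ (Corollary~\ref{cor:r}).

Several ingredients have earlier versions. The formulas for the sim, the order and the distance on two rows appear in~\cite[Section~5.3]{LMP26}, and the order and distance are described for any number of rows in~\cite{CDGHMP}. The case $h=0$ of our Lemma~\ref{lem:ideal} is a lemma of~\cite[Section~5.4]{LMP26}. Our first shift is a bijective form of the summation by ribbons used there, which is the Clebsch--Gordan rule. The new points are the description of all intervals by the single system~\eqref{eq:I} and its bijection with tableaux. We prove everything we use, except for the classical fact that Schur functions are symmetric.

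Section~\ref{sec:background} contains the definitions. Section~\ref{sec:qt} shows that a sub-partition is determined by its deficit and its sim, which gives Theorem~\ref{thm:qt}. Section~\ref{sec:lattice} adds two coordinates for the lower end of an interval and proves Theorem~\ref{thm:qtr}.

\section{Background}
\label{sec:background}

\subsection{Triangular $2$-partitions and Schur functions}

We draw diagrams in the French style: $\lambda=(m,n)$ has a \defn{lower row} of $m$ cells and an \defn{upper row} of $n\ge 0$ cells. Columns are numbered from $1$. We write $N:=m+n$ and $a_+:=\max(a,0)$.

A partition is triangular if its parts are $\lambda_j=\lfloor f(j)\rfloor_+$ for a decreasing affine function $f$. For $\lambda=(m,n)$ with $n>0$, this gives $2n\le 2f(2)=f(1)+f(3)<(m+1)+1$. Hence, as observed in~\cite[Section~4.1]{LMP26}, every triangular $2$-partition satisfies
\begin{equation}
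\label{eq:triangular}
n-1\le m-n, \qquad\text{or equivalently}\qquad 3n-1\le N.
\end{equation}
From now on $\lambda=(m,n)$ is triangular, and we only use this through~\eqref{eq:triangular}. Looking separately at $m\ge 2n$ and $m=2n-1$, we see that the range of $d$ in~\eqref{eq:A} can also be written
\begin{equation}
\label{eq:range}
0\le d\le n, \qquad d\le N-2d.
\end{equation}

A \defn{semi-standard tableau} has weakly increasing rows and strictly increasing columns. It is \defn{standard} if its entries are $1,2,3,\dots$, each used once. The \defn{Schur function} $s_{a,b}$ is the generating function of the semi-standard tableaux of shape $(a,b)$ by content, and it is symmetric~\cite[Chapter~I]{Mac}. We may therefore give the weights $t,q,r$ to the entries $1,2,3$, in this order. In two variables,
\begin{equation}
\label{eq:schur2}
s_{a,b}(q,t)=\sum_{\sigma=b}^{a} q^{a+b-\sigma}t^{\sigma}.
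\end{equation}
In three variables, $A_\lambda(q,t,r)$ is the total weight of the set $\Tab$ of semi-standard tableaux with entries in $\{1,2,3\}$ and shape $(N-2d,d)$, where $d$ satisfies~\eqref{eq:range}.

\subsection{Area, deficit and sim}

\begin{definition}[From~\cite{LMP26}]
Let $\theta$ be a standard tableau of shape $\lambda$ and let $\mu\subseteq\lambda$ be a sub-partition. An \defn{inversion} consists of a cell of $\mu$ and a cell of $\lambda\setminus\mu$ such that the first has the larger label. Its \defn{deficit cell} is the cell of $\mu$ in the lower of their rows and the leftmost of their columns. The \defn{deficit} $\ddef_\theta(\mu)$ is the number of distinct deficit cells, and
\[
\area(\mu):=N-|\mu|, \qquad \ssim_\theta(\mu):=|\mu|-\ddef_\theta(\mu).
\]
\end{definition}

\begin{definition}[From~\cite{LMP26}]
A standard tableau of shape $\lambda$ is \defn{row-regular} if its upper row reads $e+2,e+4,\dots,e+2n$ for an integer $e$ with $n-1\le e\le m-n$. The \defn{top-down} tableau is the one with $e=m-n$.
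\end{definition}

The row-regular tableaux are indexed by $e-n+2$ in~\cite{LMP26}. In the top-down tableau, the labels $N,N-1,\dots$ go alternately to the upper and to the lower row until the upper row is full.

\section{The $(q,t)$-enumeration on $2$-partitions}
\label{sec:qt}

In this section $\theta$ is any row-regular tableau, with parameter $e$.

\begin{theorem}[{\cite[Section~4.3]{LMP26}}]
\label{thm:qt}
We have
\[
\sum_{\mu\subseteq\lambda} q^{\area(\mu)}t^{\ssim_\theta(\mu)}=A_\lambda(q,t).
\]
\end{theorem}

It follows from the next statement, which is also the starting point for the enumeration of intervals.

\begin{proposition}
\label{prop:paths}
The map $\mu\mapsto(\ddef_\theta(\mu),\ssim_\theta(\mu))$ is a bijection from the sub-partitions of $\lambda$ to the pairs of integers $(\delta,\sigma)$ with $0\le\delta\le n$ and $\delta\le\sigma\le N-2\delta$.
\end{proposition}

\begin{proof}
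Let $\mu=(\mu_1,\mu_2)$ and $z:=\mu_1-e$. Neither cell of an inversion lies weakly south-west of the other. So an inversion consists of an upper cell, in a column $c\le n$, and a lower cell, in a column $c'>c$. Its deficit cell is the lower cell of column $c$.

The upper cell of column $c$ has label $e+2c$, so exactly $e+c$ lower cells have a smaller label. If $c\le\mu_2$, it belongs to an inversion exactly when some $c'$ satisfies $\mu_1<c'\le e+c$. If $c>\mu_2$, it does so exactly when some $c'$ satisfies $e+c<c'\le\mu_1$. Therefore
\[
\ddef_\theta(\mu)=\#\{\,c\in\{1,\dots,n\} \;:\; z<c\le\mu_2 \ \text{ or }\ \mu_2<c<z\,\}.
\]
In particular the deficit lies between $0$ and $n$. We fix $\delta$ in this range and solve $\ddef_\theta(\mu)=\delta$ according to the position of $z$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{cl|l|ll|l}
 & \text{position} & \text{deficit} & \multicolumn{2}{l|}{\text{solutions }\mu} & \text{sim}\\ \hline
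\text{(a)} & z\le 0 & \mu_2 & (\mu_1,\delta), & \delta\le\mu_1\le e & \mu_1\\
\text{(b)} & 0<z\le\mu_2 & \mu_2-z & (e+z,z+\delta), & 0<z\le n-\delta & e+2z\\
\text{(c)} & \mu_2<z\le n & z-1-\mu_2 & (e+z,z-1-\delta), & \delta<z\le n & e+2(z-\delta)-1\\
\text{(d)} & n<z & n-\mu_2 & (\mu_1,n-\delta), & e+n<\mu_1\le m & \mu_1+n-2\delta
\end{array}
\]
All these solutions are sub-partitions of $\lambda$, because $n\le e+1$ and $e+n\le m$. In line~(a), the sim runs from $\delta$ to $e$, where $\delta\le e+1$. Lines (c) and (b) alternately give the values from $e+1$ to $e+2(n-\delta)$. Line~(d) continues from there up to $N-2\delta$. Some of these ranges may be empty, and together they contain each integer from $\delta$ to $N-2\delta$ once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qt}]
A sub-partition with deficit $\delta$ and sim $\sigma$ has area $N-\delta-\sigma$. By Proposition~\ref{prop:paths}, the deficits that occur are given by~\eqref{eq:range}, and by~\eqref{eq:schur2} the deficit $\delta$ contributes $s_{N-2\delta,\delta}(q,t)$.
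\end{proof}

\section{Intervals and their $(q,t,r)$-enumeration}
\label{sec:lattice}

\subsection{The $\nu$-Tamari lattice on $2$-partitions}

From now on $\theta$ is the top-down tableau. We write $[i,j]$ for the sub-partition $(m-i,n-j)$, whose area is $i+j$. On two rows, the definition of the $\nu$-Tamari lattice reads as follows.

\begin{definition}[From~\cite{PRV}, in the conventions of~\cite{LMP26}]
The \defn{lower rotation} sends $[i,j]$ to $[i+1,j]$. The \defn{upper rotation} sends $[i,j]$ to $[i,j+1]$ if $i\le j$, and to $[i+1,j+1]$ if $i>j$. A rotation is allowed when its result is a partition. We write $\tau\preceq\mu$, and call $(\tau,\mu)$ an \defn{interval}, if a sequence of rotations leads from $\tau$ to $\mu$. The \defn{distance} $\dist(\tau,\mu)$ is the length of a longest chain from $\tau$ to $\mu$, that is, of a longest such sequence.
\end{definition}

Our aim is the following theorem. Equation~\eqref{eq:main} is the result of~\cite[Section~5.2]{LMP26}.

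\begin{theorem}
\label{thm:qtr}
There is an explicit bijection from the intervals of the $\nu$-Tamari lattice of $\lambda$ to $\Tab$ which sends $(\tau,\mu)$ to a tableau with $\ssim_\theta(\mu)$ entries $1$ and $\dist(\tau,\mu)$ entries~$2$. In particular,
\begin{equation}
\label{eq:main}
\sum_{\tau\preceq\mu}q^{\dist(\tau,\mu)}t^{\ssim_\theta(\mu)}=A_\lambda(q,t,1).
\end{equation}
\end{theorem}

\subsection{Coordinates on intervals}

For $\tau=[i',j']$, we set $h(\tau):=\min(i',j')$.

\begin{lemma}
\label{lem:ideal}
Let $\mu=[i,j]$. The map $\tau\mapsto(h(\tau),\dist(\tau,\mu))$ is a bijection from the elements $\tau\preceq\mu$ to the pairs of integers $(h,x)$ with
\[
0\le h\le\min(i,j), \qquad \min(i,j)-h\le x\le i+j-2h.
\]
\end{lemma}

\begin{proof}
Let $\tau=[i',j']$. Suppose first that $i'\le j'$. A rotation decreases neither coordinate and increases their sum. So $\tau\preceq\mu$ requires $i'\le i$ and $j'\le j$, and the distance is at most $(i-i')+(j-j')$. Under these conditions, $j-j'$ upper rotations followed by $i-i'$ lower rotations lead from $\tau$ to $\mu$ and attain the bound.

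Suppose now that $i'>j'$. A rotation applied to $[a,b]$ with $a>b$ increases $a$ by exactly one and decreases neither $b$ nor $a-b$. So $\tau\preceq\mu$ requires $j'\le j$ and $i'-j'\le i-j$, and the distance is $i-i'$. Under these conditions, $j-j'$ upper rotations followed by $(i-j)-(i'-j')$ lower rotations lead from $\tau$ to $\mu$.

In both cases $h(\tau)\le\min(i,j)$. For a given $h$ between $0$ and $\min(i,j)$, the elements $\tau\preceq\mu$ with $h(\tau)=h$ are thus
\begin{itemize}
\item the $[h,j']$ with $h\le j'\le j$, at distances $i-h,\dots,i+j-2h$;
\item if $i>j$, the $[i',h]$ with $h<i'\le h+i-j$, at distances $j-h,\dots,i-h-1$.
\end{itemize}
These are indeed partitions, since $\tau_1-\tau_2\ge m-n$ in the first list and $\tau_1-\tau_2\ge\mu_1-\mu_2$ in the second. Each distance from $\min(i,j)-h$ to $i+j-2h$ occurs once.
\end{proof}

\begin{proposition}
\label{prop:intervals}
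Fix integers $0\le\sigma\le N$ and $x\ge0$, and set
\begin{equation}
\label{eq:k}
k:=\min\left(n,\left\lfloor \frac{N-\sigma}{2}\right\rfloor\right).
\end{equation}
The map $(\tau,\mu)\mapsto(\ddef_\theta(\mu),h(\tau))$ is a bijection from the intervals with $\ssim_\theta(\mu)=\sigma$ and $\dist(\tau,\mu)=x$ to the pairs of integers $(\delta,h)$ with
\begin{equation}
\label{eq:I}
h\ge0, \qquad 0\le\delta\le\sigma, \qquad k-x\le\delta+h\le k, \qquad \delta+2h\le N-\sigma-x.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:paths}, the sub-partitions $\mu=[i,j]$ with sim $\sigma$ are indexed by their deficit $\delta$, subject to $0\le\delta\le\min(\sigma,k)$. We read the table of that proposition with $e=m-n$, so that $z=n-i$ and $\mu_2=n-j$. Line~(d) is empty, and the others give
\[
\begin{array}{clll}
\text{(a)} & j\le n\le i: \quad & \delta+j=n, \quad & N-\sigma=n+i,\\
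\text{(b)} & j\le i<n: & \delta+j=i, & N-\sigma=2i,\\
\text{(c)} & i<j\le n: & \delta+i=j-1, \quad & N-\sigma=2j-1.
\end{array}
\]
In each case $\min(i,j)=k-\delta$. Moreover $i+j=\area(\mu)=N-\sigma-\delta$. Substituting these two values in Lemma~\ref{lem:ideal} gives~\eqref{eq:I}, in which $\delta\le k$ is automatic.
\end{proof}

\subsection{The bijection with semi-standard tableaux}

\begin{proof}[Proof of Theorem~\ref{thm:qtr}]
We fix $\sigma$, $x$ and $k$ as in Proposition~\ref{prop:intervals}. A tableau of $\Tab$ with $\sigma$ entries $1$ and $x$ entries $2$ is determined by the length $d$ of its upper row and the number $y$ of entries $2$ in that row. Its lower row has
\[
u:=\sigma+x-y
\]
entries smaller than $3$. The rows can be filled when $0\le y\le\min(x,d)$ and $u\le N-2d$. The columns are then strictly increasing when $y\le\sigma$ and $d\le u$. By~\eqref{eq:range}, the only remaining condition is $d\le n$. We may replace it by $d\le k$, because $2d\le N-u\le N-\sigma$. So these tableaux correspond to the pairs of integers $(y,d)$ with
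\begin{equation}
\label{eq:T}
0\le y\le\min(\sigma,x), \qquad y\le d\le\min\left(k,\,u,\,\frac{N-u}{2}\right).
\end{equation}
We claim that the two successive shifts
\begin{equation}
\label{eq:shifts}
y:=\delta-(k-h-x)_+, \qquad d:=h+y-(k-u)_+
\end{equation}
transform~\eqref{eq:I} into~\eqref{eq:T}. The first is a translation of $\delta$ for fixed $h$, and the second is a translation of $h$ for fixed $y$. Both are bijections of $\mathbb{Z}^2$, so the claim proves the theorem.

\paragraph{First shift} The two lower bounds on $\delta$ in~\eqref{eq:I} say together that $y\ge0$. As $\delta$ is the larger of $y$ and $y+k-h-x$, each of the three upper bounds splits in two:
\begin{alignat*}{3}
\delta&\le\sigma &\quad\Longleftrightarrow\quad&& y\le\sigma \quad&\text{and}\quad k-u\le h,\\
\delta+h&\le k &\quad\Longleftrightarrow\quad&& h+y\le k \quad&\text{and}\quad y\le x,\\
\delta+2h&\le N-\sigma-x &\quad\Longleftrightarrow\quad&& 2(h+y)\le N-u \quad&\text{and}\quad h+y\le N-\sigma-k.
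\end{alignat*}
The last inequality follows from $h+y\le k$, since $2k\le N-\sigma$. Together with $h\ge0$, we find that~\eqref{eq:I} is equivalent to
\begin{equation}
\label{eq:middle}
0\le y\le\min(\sigma,x), \qquad y+(k-u)_+\le h+y\le\min\left(k,\frac{N-u}{2}\right).
\end{equation}

\paragraph{Second shift} If $u\ge k$, then $d=h+y$, and~\eqref{eq:middle} is~\eqref{eq:T}. If $u<k$, then $2k+u\le 3n-1\le N$ by~\eqref{eq:triangular}, so $u<k\le (N-u)/2$. The second conditions in~\eqref{eq:middle} and~\eqref{eq:T} become $y+k-u\le h+y\le k$ and $y\le d\le u$. They are equivalent because $d=h+y-(k-u)$.
\end{proof}

For example, take $\lambda=(3,2)$ and $\sigma=x=1$, so that $k=2$. There are three intervals, listed below with the rows of their tableaux. The first shift moves the second interval and the second shift moves the third. The weights add up to $qt(r^3+2r^2)$, as they should for $A_{3,2}=s_5+s_{3,1}$.
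\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc|cc|ccc|ll|c}
\tau & \mu & \delta & h & y & u & d & \text{lower row} & \text{upper row} & \text{weight}\\ \hline
(2) & (1) & 0 & 1 & 0 & 2 & 1 & 1\,2\,3 & 3 & qtr^2\\
(2,2) & (1,1) & 1 & 0 & 0 & 2 & 0 & 1\,2\,3\,3\,3 & & qtr^3\\
(2,1) & (1,1) & 1 & 1 & 1 & 1 & 1 & 1\,3\,3 & 2 & qtr^2
\end{array}
\]

\subsection{The third statistic}

Eliminating $y$ from~\eqref{eq:shifts} gives the shape of the tableau directly from the interval.

\begin{definition}
Let $(\tau,\mu)$ be an interval, with $\sigma=\ssim_\theta(\mu)$, $\delta=\ddef_\theta(\mu)$, $x=\dist(\tau,\mu)$, $h=h(\tau)$, and $k$ as in~\eqref{eq:k}. Its \defn{deficit} is
\[
\ddef_\theta(\tau,\mu):=h+\min(\delta,\ \delta+h+x-k,\ \sigma+x-k).
\]
\end{definition}

\begin{corollary}
\label{cor:r}
We have
\[
A_\lambda(q,t,r)=\sum_{\tau\preceq\mu}q^{\dist(\tau,\mu)}\,t^{\ssim_\theta(\mu)}\,r^{\,N-\dist(\tau,\mu)-\ssim_\theta(\mu)-\ddef_\theta(\tau,\mu)},
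\]
and the intervals of deficit $d$ contribute exactly $s_{N-2d,d}(q,t,r)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:shifts}, $y=\min(\delta,\delta+h+x-k)$ and $d=h+\min(y,\sigma+x-k)$, so $d=\ddef_\theta(\tau,\mu)$. The tableau has shape $(N-2d,d)$, hence $N-d$ cells, of which $N-d-\sigma-x$ contain a $3$.
\end{proof}

\begin{remark}
This statistic extends the deficit of a sub-partition. If $\tau=\lambda$, then $h=0$ and $x=N-\sigma-\delta\ge 2k-\delta\ge k$. Since $\sigma\ge\delta$, we get $\ddef_\theta(\lambda,\mu)=\ddef_\theta(\mu)$, and the exponent of $r$ is zero.
\end{remark}

\section{Conclusion}

On two rows, the intervals and the tableaux with given exponents of $q$ and $t$ are the integer points of two polygons, and the shifts~\eqref{eq:shifts} carry one onto the other. This proves the interval formula of Le Mogne and Pons for every triangular $2$-partition, and supplies the bijection and the statistic for $r$ that they left open in this case. The argument relies on Proposition~\ref{prop:paths}, which is special to two rows, and we make no claim about their conjecture for longer partitions.

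\begin{thebibliography}{BHM+23}

\bibitem[BHM+23]{BHMPS}
J.~Blasiak, M.~Haiman, J.~Morse, A.~Pun, and G.~H. Seelinger.
A shuffle theorem for paths under any line.
\emph{Forum Math. Pi}, 11:e5, 2023.

\bibitem[BM23]{BM}
F.~Bergeron and M.~Mazin.
Combinatorics of triangular partitions.
\emph{Enumer. Comb. Appl.}, 3, 2023.

\bibitem[BPR12]{BPR}
F.~Bergeron and L.-F. Pr\'eville-Ratelle.
Higher trivariate diagonal harmonics via generalized Tamari posets.
\emph{J. Comb.}, 3:317--341, 2012. arXiv:1105.3738.

\bibitem[CDG+26]{CDGHMP}
H.~Chau, S.~Daugherty, S.~Grate, M.~Haiman, J.~C. Mart\'inez Mori, and A.~Pun.
The stable Tamari lattice.
arXiv:2610.39257, 2026.

\bibitem[GHSR20]{GHSR}
E.~Gorsky, G.~Hawkes, A.~Schilling, and J.~Rainbolt.
Generalized $q,t$-Catalan numbers.
\emph{Algebr. Comb.}, 3:855--886, 2020. arXiv:1905.10973.

\bibitem[KL14]{KL}
R.~Kaliszewski and H.~Li.
The $(m,n)$-rational $q,t$-Catalan polynomials for $m=3$ and their $q,t$-symmetry.
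arXiv:1412.3475, 2014.

\bibitem[LMP23]{LMP23}
L.~Le~Mogne and V.~Pons.
Deficit and $(q,t)$-symmetry in triangular Dyck paths.
\emph{S\'em. Lothar. Combin.}, 89B:Art.~21, 2023.

\bibitem[LMP26]{LMP26}
L.~Le~Mogne and V.~Pons.
Deficit and $(q,t)$-symmetry in triangular partitions.
arXiv:2604.00245, 2026.

\bibitem[Mac95]{Mac}
I.~G. Macdonald.
\emph{Symmetric Functions and Hall Polynomials}.
Oxford University Press, second edition, 1995.

\bibitem[PRV17]{PRV}
L.-F. Pr\'eville-Ratelle and X.~Viennot.
The enumeration of generalized Tamari intervals.
\emph{Trans. Amer. Math. Soc.}, 369:5219--5239, 2017.

\end{thebibliography}

\end{document}
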